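\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\val}{\operatorname{val}}
\newcommand{\dd}{\hat d}

\title{Multiscale containers for simple hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a container theorem for simple hypergraphs that operates on a whole
range of scales at once. As an application we determine asymptotically, for
every~$r$, the least list chromatic number of a simple $r$-uniform hypergraph
of average degree~$d$. It is $(1+o(1))(\log d)/\lambda_r$, where $\lambda_r$
is an explicit constant, close to $r$ when $r$ is large. This confirms a
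conjecture of M\'eroueh and Thomason.
\end{abstract}

\section{Introduction}

Saxton and Thomason~\cite{ST1} introduced hypergraph containers in order to
attack a question about list colouring. An $r$-uniform hypergraph, or
\emph{$r$-graph}, is \emph{simple} if distinct edges have at most one common
vertex. A set of vertices is \emph{independent} if no edge lies inside it, and
a collection of \emph{containers} is a family of vertex sets whose subsets
include all the independent sets. The \emph{list chromatic number} $\chi_l(G)$
is the least $\ell$ such that, however each vertex is given a list of $\ell$
colours, the vertices can be coloured from their lists with every colour class
independent. The question is how small $\chi_l(G)$ can be when $G$ is simple
and has average degree~$d$. Throughout, $r\ge2$ is fixed, $o(1)$ refers to
$d\to\infty$, and logarithms are natural unless a base is shown.

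Alon~\cite{A} showed that $\chi_l(G)=\Omega(\log d)$ for graphs. The first
bounds for hypergraphs were due to Haxell and Pei~\cite{HP}, Haxell and
Verstra\"ete~\cite{HV} and Alon and Kostochka~\cite{AK}. The order $\log d$
was reached in~\cite{ST1} for regular hypergraphs, by a method that was
developed further in~\cite{ST3}. The stronger container theorem
of~\cite{ST2} (see also Balogh, Morris and Samotij~\cite{BMS}) led to the
following bound, the best known until now.

\begin{prop}[\cite{ST2,Y}]\label{prop:old}
Let $G$ be a simple $r$-graph of average degree $d$. Then
\[
\chi_l(G)\ge(1+o(1))\,\frac{\log d}{(r-1)\log r}\,.
\]
\end{prop}

This was proved in~\cite{ST2} for regular $G$, and with $(r-1)^2$ in place of
$r-1$ for general~$G$. The statement above is among the applications outlined
recently by Yang~\cite{Y}.

In~\cite{ST3} the bound of~\cite{ST2} was thought likely to be best possible.
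Later, M\'eroueh and Thomason~\cite{MT} showed that sparse random $r$-partite
$r$-graphs have list chromatic number $(g(r,0)+o(1))\log_r d$, where $g(r,0)$
is the value of a certain optimization problem. This matches
Proposition~\ref{prop:old} for $r\le3$ but exceeds it for $r\ge4$, by a factor
asymptotic to $\log r$. They proposed that no simple $r$-graph does better
than these examples. They also left open the exact value of $g(r,0)$ for
$r\ge4$. We settle both matters.

\begin{theorem}\label{thm:list}
Let
\[
\lambda_r=\inf_{u>0}\Bigl\{u+(r-1)\log\frac{r(1-e^{-u})}{u}\Bigr\}.
\]
Every simple $r$-graph $G$ of average degree $d$ satisfies
\[
\chi_l(G)\ge(1+o(1))\,\frac{\log d}{\lambda_r}\,.
\]
For every large integer $d$, equality holds for some simple $d$-regular
$r$-graph. Moreover $g(r,0)=(\log r)/\lambda_r$.
\end{theorem}

Here $\lambda_2=\log2$, $\lambda_3=2\log3$ and $\lambda_4=3.64\ldots$.
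Elementary calculus shows that $\lambda_r<r$ always, and that
$r-\lambda_r\to0$ as $r\to\infty$.

To see why a new container theorem is needed, recall from~\cite{ST2} that the
\emph{degree measure} of a set $S$, in an $r$-graph of order $n$ and average
degree $d$, is $\mu(S)=(1/nd)\sum_{v\in S}d(v)$. Roughly speaking, a simple
$r$-graph has a collection of $2^{\tau n}$ containers of measure $1-1/r$, where
$\tau=d^{-1/(r-1)}$. Neither number can be improved. But $\tau$ is forced by
sparse independent sets, whereas $1-1/r$ is forced by dense ones, and a single
collection of containers cannot express the trade-off between the two. We
therefore give each independent set one container at each of many scales.

To cope with irregular degrees, let $\dd(v)$ be the least power of two that is
at least $\max\{d(v),d\}$. Note that $\sum_v\dd(v)\le4nd$. A \emph{layer} is a
maximal set of vertices having the same value of~$\dd$.

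\begin{theorem}\label{thm:cont}
Let $\epsilon>0$ and let $0\le\beta<\alpha$ satisfy $\alpha+(r-2)\beta\le1$.
Let $G$ be a simple $r$-graph of average degree $d$. If $d$ is large enough,
then there are collections $\mathcal C_x$, $\beta\le x\le\alpha$, of subsets of
$V(G)$ such that
\begin{itemize}
\item for every independent set $I$ there are sets $C_x\in\mathcal C_x$ with
$I\subset C_x$ for all $x$ and
\[
\frac1{\alpha-\beta}\int_\beta^\alpha\mu(C_x)\,dx\le1-\frac1r+\epsilon\,,
\]
\item $|\{C\cap U:C\in\mathcal C_x\}|\le2^{d^{-x}|U|}$ for every $x$ and every
layer $U$; in particular $|\mathcal C_x|\le2^{d^{-x}|G|}$.
\end{itemize}
The dependence of $\mathcal C_x$ and $C_x$ on $x$ is piecewise constant.
\end{theorem}

A short interval ending at $\alpha=1/(r-1)$ gives the usual containers, up to
an arbitrarily small loss in the exponent of~$d$. But the theorem also allows
$\beta=0$ and $\alpha=1$. So the optimal measure $1-1/r$ is attained
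\emph{on average} over a range reaching down to $2^{|G|/d}$ containers, as
few as are needed for graphs. The main new feature of the proof is that
containers are specified not only by small subsets of $I$, but also by data
that come from lower bounds for locally decodable codes.

\section{Labels}\label{sec:labels}

Here is an informal account of the proof of Theorem~\ref{thm:cont}. Suppose
that $G$ is regular and $r$-partite, and that $I$ looks like a random set of
density $d^{-x_j}$ in the $j$th class, where $\beta\le x_j\le\alpha$. For
$x<x_j$ we can afford to write down the part of $I$ in that class. So the class
contributes $x_j-\beta$ to $r\int(1-\mu(C_x))\,dx$. If these contributions sum
to less than $\alpha-\beta$, then any $r-1$ of the densities have product
greater than $1/d$, and we expect to find an edge inside~$I$.

However, $I$ need not look random. It might be dense, with the vertices of an
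edge constrained like the bits of a parity check. A sample of density
$d^{-1/k}$ exposes correlations among $k+1$ vertices of an edge, and this is too
weak by a factor of two. For the same price, the method of Kerenidis and de
Wolf~\cite{KdW} exposes correlations among $2k+1$ vertices
(Lemma~\ref{lem:net}), and this is just enough (Lemma~\ref{lem:poly}).

We pass through the scales from the most expensive to the cheapest. We carry
along labels, which estimate the number of scales so far at which a vertex was
excluded from the container. We maintain the property that few edges have small
total label, even among edges that meet given small subsets of~$I$. Each step
first replaces the labels by cheaply describable ones of about the same mean,
and then excludes some vertices and raises their labels. At the end almost
every edge has large total label, so many vertices must have been excluded.

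We now make this precise. Let $W$ be a large integer, and put
\[
h=\frac{\alpha-\beta}{W+2r}\,,\qquad s_a=d^{-\beta-(a+2)h}\quad(0\le a\le W).
\]
Implied constants depend only on $r$, $\alpha$, $\beta$ and $W$, and $d$ is
large in terms of these. Since $(r-1)(\beta+2h)+Wh\le1-2h$, we have
\begin{equation}\label{eq:budget}
s_{a_1}\cdots s_{a_k}\ge d^{2h-1}\qquad\text{whenever $k\le r-1$ and
$a_1+\dots+a_k\le W$.}
\end{equation}
In particular $d^{2h-1}\le s_a\le d^{-2h}$.

\paragraph{Types.}
Write each edge, in an arbitrary order, as $e=(e_1,\dots,e_r)$. List the $rW$
pairs $(j,a)$, where $j\in[r]$ and $0\le a<W$, in decreasing order of
$s_a/\dd(e_j)$, breaking ties in a fixed way. This list is the \emph{type}
of~$e$. Within a type, the \emph{$j$-star} at $v$ is the set of edges with
$e_j=v$.

Let $c=1/(4r^2W(rW)!)$. As long as some type has a non-empty star, at $v$ say,
with fewer than $c\,\dd(v)$ edges, delete those edges. At most
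$(rW)!\,rc\cdot4nd=e(G)/W$ edges are lost.

We treat each type separately. Let $E$ be the set of remaining edges of one
type, and let $N=|E|>0$. Let $d_j(v)$ be the size of the $j$-star at $v$ in $E$,
let $d_j(X)=\sum_{v\in X}d_j(v)$, and let $V_j=\{v:d_j(v)>0\}$. Because $G$ is
simple, the edges of a $j$-star lie in distinct $l$-stars for $l\ne j$, and each
of these has at least $cd$ edges. Hence
\begin{equation}\label{eq:deg}
c\,\dd(v)\le d_j(v)\le\dd(v)=O(N/d)\qquad\text{for all }v\in V_j\,.
\end{equation}

\paragraph{Steps.}
There is one \emph{step} for each pair in the list. We keep a \emph{weight
vector} $w=(w_1,\dots,w_r)$, where $w_j$ is the number of pairs $(j,a)$ already
dealt with. It runs from $(0,\dots,0)$ to $(W,\dots,W)$. Write
$w(S)=\sum_{j\in S}w_j$. A step that begins with $w$ deals with a pair
$(i,w_i)$, and it ends with the vector $w'$ obtained by adding one to~$w_i$.

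During this step the \emph{time} of an edge is $t(e)=s_{w_i}/\dd(e_i)$. We order
$E$ by increasing time, breaking ties in a fixed way. By the definition of type,
\begin{equation}\label{eq:time}
s_a/\dd(e_j)\le t(e)\qquad\text{whenever $e\in E$ and $w_j\le a<W$.}
\end{equation}

\paragraph{Cells.}
For each $j$ we form successively finer partitions of $E$ into
\emph{$j$-cells}, starting with the partition into $j$-stars. An \emph{$m$-fold
subdivision} cuts every cell into $m$ pieces, which are consecutive in the order
of the current step and whose sizes differ by at most one. During each step we
make $M$ successive $m$-fold subdivisions. The numbers $m$ and $M$ will depend
only on $r$, $W$ and the position of the step in the list.

The $j$-cells left after the last step are the \emph{$j$-atoms}. Every cell is a
union of atoms, every star consists of $O(1)$ atoms, and every atom has
$\Omega(d)$ edges. None of this depends on the independent set.

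\medskip
Now let $I$ be an independent set. A \emph{labelling} is an $r$-tuple $z$ of
functions $z_j:E\to[0,1]$. It \emph{respects} the cells present at some moment
if each $z_j$ is constant on each of those $j$-cells. Its \emph{value} is
\[
\val(w,z)=\frac1N\sum_{e\in E}\sum_{j=1}^rw_jz_j(e)\,.
\]

\begin{defn}
Let $K\ge1$. A \emph{$K$-threat} to $(w,z)$ consists of a set $J\subset[r]$, an
integer $a_j\ge w_j$ and a set $R_j\subset I\cap V_j$ for each $j\notin J$, and
a set $H\subset E$. Writing
\[
B=W-\sum_{j\notin J}a_j\qquad\text{and}\qquad\rho=\prod_{j\notin J}s_{a_j}\,,
\]
we require that $B\ge1$, that $d_j(R_j)\le2s_{a_j}N$ for $j\notin J$, and that
\begin{itemize}
\item[(T1)] $e_j\in R_j$ for all $e\in H$ and $j\notin J$,
\item[(T2)] every $e\in H$ has $z_j(e)<1$ for all $j\in J$, and
$\sum_{j\in J}w_jz_j(e)<B$,
\item[(T3)] $|H\cap A|\le K\rho|A|$ for every $j$-atom $A$ with $j\in J$,
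\item[(T4)] $|H|\ge\rho N/K$.
\end{itemize}
The pair $(w,z)$ is \emph{$K$-safe} if there is no $K$-threat to it.
\end{defn}

Note that (T3) extends from atoms to cells and stars. Also,
by~\eqref{eq:budget}, in any threat
\begin{equation}\label{eq:many}
\rho\,|A|\prod_{j\in S}s_{w_j}\ge1\qquad\text{for every cell $A$ and every
$S\subsetneq J$ with $w(S)<B$.}
\end{equation}

Next we say what it costs to describe something. Vertices of large degree may
be few, and whatever is said about them must be correspondingly short. This is
the reason for introducing time; it is a form of the online property
of~\cite{ST2}. Within a step, let $t$ run over the geometric progression of
ratio~$2$ from the least to the greatest value of~$t(e)$.

\begin{defn}
A \emph{message} is a sequence $(\sigma_t)$ of non-empty binary strings. Its
\emph{cost} is $\sum_t|\sigma_t|/t$. A function $f$ on $E$, constructed
from~$I$, is \emph{cheap} if for every $I$ there is a message of cost
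$O(N\log d)$ such that each value $f(e)$ can be recovered from the strings
$\sigma_t$ with $t\le t(e)$, by a rule that does not depend on~$I$. A subset of
$E$ is cheap if its indicator function is.
\end{defn}

Boundedly many messages can be merged at the expense of a constant factor. So
$f$ is cheap if $f(e)$ is determined by the values of boundedly many cheap
functions on edges of time at most~$t(e)$.

Each step consists of an application of the following two lemmas. In both of
them the step begins with $w$, deals with $(i,w_i)$ and ends with~$w'$.

\begin{lem}\label{lem:compress}
For every $K\ge1$ there are $K^*$, $m$ and $M$, depending only on $K$, $r$
and~$W$, for which the following holds. Suppose that the step makes $M$
successive $m$-fold subdivisions, that $z$ respects the cells at the start of
the step, and that $(w,z)$ is $K^*$-safe. Then there is a cheap labelling
$\bar z$, respecting the cells at the end of the step, such that $(w,\bar z)$ is
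$K$-safe and $\val(w,\bar z)\le\val(w,z)+1/(rW)$.
\end{lem}

\begin{lem}\label{lem:exclude}
For every $K\ge1$ there is $K^*$, depending only on $K$ and~$r$, for which the
following holds. Suppose that $z$ is cheap and $(w,z)$ is $K^*$-safe. Then there
are a set $D\subset V_i\setminus I$ and a labelling $z'$, respecting the same
cells as~$z$, such that $\{e:e_i\in D\}$ is cheap, $(w',z')$ is $K$-safe and
$\val(w',z')\le\val(w,z)+d_i(D)/N$.
\end{lem}

We prove these lemmas in \S\ref{sec:compress} and \S\ref{sec:finger}
respectively. First we deduce the theorem from them.

\begin{proof}[Proof of Theorem~\ref{thm:cont}.]
Choose the constants backwards. We require the labelling after the last step to
be $W$-safe. Lemma~\ref{lem:exclude} and then Lemma~\ref{lem:compress} say how
safe the labelling before that step must be, and they supply $m$ and $M$ for
that step. Continue in this way back to the first step. These constants do not
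depend on the atoms, so there is no circularity.

Given $I$, start with $w=0$, and let $z_j(e)$ be $0$ if $e_j\in I$ and $1$
otherwise. This labelling respects the stars and has value zero. It is $K$-safe
for every $K$, because an edge satisfying (T1) and (T2) would lie inside~$I$.
Apply the two lemmas at each step, and let $D_{j,a}$ be the set $D$ produced by
the step that deals with $(j,a)$.

At the end $w=(W,\dots,W)$. The edges with $\sum_jw_jz_j(e)<W$ satisfy
(T1)--(T3) with $J=[r]$, so there are fewer than $N/W$ of them. Thus the final
value is at least $W-1$, and therefore
\[
\sum_{j,a}d_j(D_{j,a})\ge(W-2)N\,.
\]
Let $D_a$ be the union of the sets $D_{j,a}$ over all $j$ and all types. It is
disjoint from~$I$. Summing over the types, and recalling that $e(G)=nd/r$, we
obtain
\begin{equation}\label{eq:area}
\sum_{a=0}^{W-1}\mu(D_a)\ge\frac{(W-2)(1-1/W)}r\ge\frac{W-3}r\,.
\end{equation}

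It remains to count. Fix a type and a pair $(j,a)$, and take the message that
describes $D_{j,a}$. Let $U$ be a layer that meets $V_j$, and put
$t_U=s_a/\dd(v)$ for $v\in U$. The set $D_{j,a}\cap U$ is determined by the
strings $\sigma_t$ with $t\le t_U$. Let $\ell_U$ be their total length. The
times $t_U$ are distinct terms of a geometric progression, so
\[
\sum_U\ell_U/t_U\le2\sum_t|\sigma_t|/t=O(nd\log d)\,.
\]
Hence the layers with $\ell_U>s_a|U|\log^2d$ have total measure $O(1/\log d)$.
Remove their vertices from $D_{j,a}$. Doing this for all types and pairs changes
\eqref{eq:area} by $o(1)$.

There are $2^{2\ell-1}$ sequences of non-empty strings of total length
$\ell\ge1$. So, as $I$ varies, $D_{j,a}\cap U$ now takes at most
$4^{s_a|U|\log^2d}$ values, the empty set included. Therefore $D_a\cap U$ takes
at most $2^{O(s_a|U|\log^2d)}$ values. This is at most $2^{d^{-x}|U|}$ if
$x<\beta+(a+1)h$.

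Put $C_x=V(G)\setminus D_a$ for $\beta+ah\le x<\beta+(a+1)h$, where $0\le a<W$,
and put $C_x=V(G)$ for $x\ge\beta+Wh$. Let $\mathcal C_x$ consist of the sets
$C_x$ that arise from all~$I$. By~\eqref{eq:area}, the average of $1-\mu(C_x)$
is at least $(W-3-o(1))/(r(W+2r))$. This exceeds $1/r-\epsilon$ if $W$ is large.
\end{proof}

\section{Fingerprints}\label{sec:finger}

Lemma~\ref{lem:exclude} is the traditional part of the argument, descended from
the algorithm of Kleitman and Winston~\cite{KW}. We begin with some estimates
of cost, which are needed for both lemmas.

By~\eqref{eq:deg} the least time is $\Omega(s_{w_i}d/N)=\Omega(1/N)$, so
\begin{equation}\label{eq:base}
\sum_t1/t=O(N)\,.
\end{equation}
Thus a bounded amount of information, such as $J$ and the numbers $a_j$, can
always be included in the first string. Next, let $w_j\le a<W$, and for
$X\subset V_j$ put $X^{a,t}=\{v\in X:s_a/\dd(v)\le t\}$. Summing a geometric
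series for each vertex gives
\begin{equation}\label{eq:geom}
\sum_t\frac{|X^{a,t}|}t\le\frac2{s_a}\sum_{v\in X}\dd(v)
=O\Bigl(\frac{d_j(X)}{s_a}\Bigr).
\end{equation}

\begin{lem}\label{lem:cheap}
\begin{itemize}
\item[(a)] If $w_j\le a<W$, $R\subset V_j$ and $d_j(R)\le2s_aN$, then
$\{e:e_j\in R\}$ is cheap.
\item[(b)] Let $J$, $\rho$ and $K$ be as in a threat. If a cheap set contains a
set $H_0$ satisfying {\rm(T3)}, then it contains a cheap set $H$ satisfying
{\rm(T3)} with $|H|\ge|H_0|/(r+1)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) A $k$-element subset of an ordered $p$-element set can be specified with
$O(1+k\log d+p/d)$ bits: divide each gap by $\lceil d\rceil$, and write the
quotient in unary and the remainder in binary. Let $\sigma_t$ specify
$R^{a,t}$ as a subset of $V_j^{a,t}$. By~\eqref{eq:time}, this decides whether
$e_j\in R$ whenever $t(e)\le t$. By \eqref{eq:base} and~\eqref{eq:geom} the
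cost is $O(N+N\log d+N/(ds_a))=O(N\log d)$.

(b) Run through the cheap set in order, putting each edge into $H$ if (T3)
remains true. Then $H$ is cheap. A rejected edge lies in an atom $A$ with
$|H\cap A|=\lfloor K\rho|A|\rfloor\ge|H_0\cap A|$. Summing over these atoms
gives $|H_0\setminus H|\le r|H|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exclude}.]
Put $s=s_{w_i}$, $\gamma=1/(8(r+1)K)$, $\Lambda=rK^2/\gamma$ and $K^*=2\Lambda$.
Given $D\subset V_i\setminus I$, define $z'_j=z_j$ for $j\ne i$, and
\[
z'_i(e)=\begin{cases}1&\text{if $z_i(e)=1$ and $e_i\in D$,}\\
w_iz_i(e)/(w_i+1)&\text{otherwise.}\end{cases}
\]
Then $z'$ respects the same cells as $z$, and its value is as claimed. Start
with $D=\emptyset$. We show that, if $(w',z')$ is not $K$-safe, then $D$ can be
enlarged cheaply so that $d_i(D)$ increases by at least $\gamma N/K$. This can
happen only boundedly often, so the lemma will follow.

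Take a $K$-threat to $(w',z')$, with edge set $H_0$. We have $i\in J$, since
otherwise it would be a threat to $(w,z)$. The edges of $H_0$ with $z_i(e)<1$
satisfy (T1)--(T3) for $(w,z)$, so there are fewer than
$\rho N/K^*\le\rho N/(2K)$ of them. Every other edge of $H_0$ satisfies
\begin{equation}\label{eq:rest}
z_i(e)=1,\qquad e_i\notin D,\qquad
\sum_{j\in J\setminus\{i\}}w_jz_j(e)<B-w_i\,.
\end{equation}
In particular $w_i<B$. By Lemma~\ref{lem:cheap} there is a cheap set $H$, with
$|H|\ge4\gamma\rho N$, that satisfies (T1)--(T3) for $(w',z')$ and all of whose
edges satisfy~\eqref{eq:rest}.

We build $R\subset I\cap V_i$ and $H'\subset H$, both initially empty. Call a
$j$-atom $A$, where $j\in J\setminus\{i\}$, \emph{full} if
$|H'\cap A|\ge\Lambda\rho s|A|$. Examine the vertices $v\in V_i$ in increasing
order of $s/\dd(v)$. Let $H(v)$ be the set of edges $e\in H$ with $e_i=v$ that
lie in no atom that is full at this moment. Call $v$ \emph{heavy} if
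$|H(v)|\ge\gamma\rho\,d_i(v)$. If $v$ is heavy and lies in $I$, add $v$ to $R$
and add $H(v)$ to~$H'$.

We claim that $d_i(R)$ never reaches $sN$. Otherwise, consider the first moment
at which it does. Then $d_i(R)\le2sN$ by~\eqref{eq:deg}, and
$|H'|\ge\gamma\rho sN$. Let $A$ be a $j$-atom with $j\in J\setminus\{i\}$.
Since $G$ is simple, each set $H(v)$ has at most one edge in~$A$. So, by
\eqref{eq:many} with $S=\{i\}$,
\[
|H'\cap A|\le\Lambda\rho s|A|+1\le2\Lambda\rho s|A|\,.
\]
Remove $i$ from $J$, and put $a_i=w_i$ and $R_i=R$. In view of~\eqref{eq:rest},
the set $H'$ now gives a $K^*$-threat to $(w,z)$. This contradiction proves the
claim.

At the end, therefore, $|H'|\le K\rho\,d_i(R)\le K\rho sN$. The sizes of the
full atoms sum to at most $r|H'|/(\Lambda\rho s)\le rKN/\Lambda$, so by (T3)
they contain at most $\gamma\rho N$ edges of~$H$. The vertices that were not
heavy account for at most $\gamma\rho N$ further edges. Hence at least
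$2\gamma\rho N$ edges of $H$ have $e_i$ heavy. By (T3) again, the set $X$ of
heavy vertices has $d_i(X)\ge2\gamma N/K$.

The set $X\setminus R$ is disjoint from both $I$ and $D$, and
$d_i(X\setminus R)\ge(2\gamma/K-s)N\ge\gamma N/K$. By Lemma~\ref{lem:cheap}(a),
$\{e:e_i\in R\}$ is cheap. Given $H$ and $R$ up to any time, the procedure can
be rerun up to that time without reference to~$I$. So
$\{e:e_i\in X\setminus R\}$ is cheap, and we add $X\setminus R$ to~$D$.
\end{proof}

\section{Compression}\label{sec:compress}

The proof of Lemma~\ref{lem:compress} needs two tools. The first is a polynomial
that is positive at a given point satisfying (T2), is nowhere positive where
(T2) fails, and has only light monomials. A polynomial is \emph{multi-affine} if
it has degree at most one in each variable.

\begin{lem}\label{lem:poly}
Let $J\subset[r]$, let $0\le w_j\le W$ and $1\le B\le W$ be integers, and let
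$\delta>0$. Let $q\in[0,1-\delta]^J$ satisfy $w\cdot q\le B-\delta$. Then there
is a polynomial
\[
\Phi(y)=\sum_{T\subset J}c_T\prod_{j\in T}(y_j-q_j)
\]
such that
\begin{itemize}
\item $c_\emptyset\ge\delta$, and $|c_T|\le C_0$ for all $T$, where $C_0\ge1$
depends only on $r$, $W$ and~$\delta$,
\item $\Phi(y)\le0$ for every $y\in[0,1]^J$ such that $w\cdot y\ge B$ or some
$y_j=1$,
\item if $T\ne\emptyset$ and $c_T\ne0$, then $T$ is a disjoint union
$\{j\}\cup S\cup S'$ with $w(S)<B$ and $w(S')<B$.
\end{itemize}
\end{lem}

The second tool says that few data suffice to approximate the averages of such
monomials over stars. For a function $p$ and a set $S$, we write $p^S$ for the
product of the values of $p$ on~$S$.

\begin{lem}\label{lem:net}
Let $\Omega$ be a finite set, let $p:\Omega\to[1/d,1/2]$, and put
$\Sigma=\sum_{\omega\in\Omega}p(\omega)$. Let $\nu$ be a probability measure on
a finite set $\mathcal A$. For each $A\in\mathcal A$ let $m_A>0$, and let
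\[
F_A(g)=\frac1{m_A}\sum_kc_k\,g^{S_k}g^{S'_k}\qquad(g\in[-1,1]^\Omega)
\]
be a sum of at most $m_A$ terms, whose coefficients and sets depend on~$A$.
Suppose, for each $A$, that $|c_k|\le1$, that all the sets $S_k$ and $S'_k$ are
pairwise disjoint and of size at most~$r$, and that
$p^{S_k},p^{S'_k}\ge1/m_A$. Then, for every $\eta>0$, there is a family of at
most
\[
\exp\{C_r\,\eta^{-2}(1+\Sigma)\log d\}
\]
vectors in $[-1,1]^{\mathcal A}$ such that every vector
$(F_A(g))_{A\in\mathcal A}$ lies within distance $\eta$ of one of them in
$L^2(\nu)$. The constant $C_r$ depends only on~$r$.
\end{lem}

Given these, we approximate $z$ by an energy increment argument, in the manner
of Frieze and Kannan~\cite{FK} and Trevisan, Tulsiani and Vadhan~\cite{TTV}.
There is one obstacle. An average over a cell is not available until the time
of the last edge of the cell, which is too late for the earlier edges. We get
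round this by applying the average over each piece of a cell to the \emph{next}
piece.

\begin{proof}[Proof of Lemma~\ref{lem:compress}.]
Put $\delta=1/(2r^2W^2)$, take $C_0$ from Lemma~\ref{lem:poly}, and put
\[
\gamma=\frac{\delta}{2^{r+1}(r+1)K^2C_0},\qquad
K^*=\frac{2^{r+1}(r+1)KC_0}\delta,\qquad
m=\Bigl\lceil\frac8\gamma\Bigr\rceil,\qquad
M=\Bigl\lceil\frac{16r}{\gamma^2}\Bigr\rceil+1.
\]
We work in rounds, making one subdivision in each. We maintain a cheap
labelling $q$, initially zero, that respects the current cells. Write
\[
g_j=z_j-q_j\qquad\text{and}\qquad\bar z_j=\min\{1,q_j+\delta\}.
\]
If $(w,\bar z)$ is $K$-safe and $\sum_eg_j(e)\ge-\delta N$ for every $j$, then
$\val(w,\bar z)\le\val(w,z)+2\delta rW$ and we are done. Otherwise we shall find
an index $j$ and a cheap function $f:E\to[-2,2]$, constant on the $j$-cells of
the next subdivision, such that
\begin{equation}\label{eq:corr}
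\sum_{e\in E}g_j(e)f(e)\ge\gamma N/2\,.
\end{equation}
We then replace $q_j$ by $q_j+\gamma f/8$, truncated to $[0,1]$. This decreases
$\sum_l\sum_eg_l(e)^2$ by at least $\gamma^2N/8-\gamma^2N/16=\gamma^2N/16$.
That sum is initially at most $rN$, so there are fewer than $M$ rounds, and the
lemma follows.

If $\sum_eg_j(e)<-\delta N$ for some $j$, take $f=-1$. So suppose that there is
a $K$-threat to $(w,\bar z)$. By Lemma~\ref{lem:cheap} there is a cheap set $H$
that satisfies (T1)--(T3) for $(w,\bar z)$, with $|H|\ge\rho N/((r+1)K)$.

Let $e\in H$. By (T2), $q_j(e)=\bar z_j(e)-\delta<1-\delta$ for $j\in J$. Also
$\sum_{j\in J}w_jq_j(e)\le B-\delta$; this follows from (T2) if $w(J)\ge1$, and
it is trivial if $w(J)=0$. Let $\Phi_e$, with coefficients $c_T(e)$, be the
polynomial that Lemma~\ref{lem:poly} gives for $(q_j(e))_{j\in J}$. These
coefficients are cheap functions of~$e$.

The edges $e\in H$ with $\Phi_e(z(e))>0$ satisfy (T1)--(T3) for $(w,z)$, so
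there are fewer than $\rho N/K^*$ of them. Hence
\[
\sum_{e\in H}\Phi_e(z(e))\le2^rC_0\rho N/K^*\le\delta|H|/2\,.
\]
The constant terms contribute at least $\delta|H|$ to this sum. So there is a
non-empty set $T$ for which
\begin{equation}\label{eq:mono}
-\sum_{e\in H}c_T(e)\prod_{l\in T}g_l(e)\ge\frac{\delta|H|}{2^{r+1}}
\ge\gamma C_0K\rho N\,.
\end{equation}
Write $T=\{j\}\cup S\cup S'$ as in Lemma~\ref{lem:poly}. For each $j$-cell $A$
of the next subdivision, put
\[
F_A=\frac1{K\rho|A|}\sum_{e\in H\cap A}\frac{-c_T(e)}{C_0}
\prod_{l\in S\cup S'}g_l(e)\,.
\]
Then $|F_A|\le1$ by (T3). Writing $g_j(A)$ for the value of $g_j$ on $A$,
inequality~\eqref{eq:mono} says that $\sum_A|A|\,g_j(A)F_A\ge\gamma N$.

Let $\mathcal A_t$ be the set of these cells whose last edge has time~$t$. If it
is non-empty, we apply Lemma~\ref{lem:net} to it, with $m_A=K\rho|A|$,
$\eta=\gamma/4$, and $\nu(A)$ proportional to~$|A|$. The set $\Omega$ is the
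disjoint union, over $l\in S\cup S'$, of the sets of $l$-atoms in the stars at
the vertices of $V_l^{w_l,t}$. On an $l$-atom, $p$ takes the value $s_{w_l}$ and
$g$ takes the value of~$g_l$.

Each edge of $H\cap A$ gives one term of $F_A$, whose two sets are the
$l$-atoms containing that edge for $l\in S$ and for $l\in S'$. These atoms
belong to $\Omega$ by~\eqref{eq:time}. Different edges of $A$ give disjoint
sets, because they share the vertex $e_j$ and $G$ is simple. The lower bounds on
the products of $p$ follow from~\eqref{eq:many}.

The approximating family depends only on $H$ and $c_T$ up to time $t$, which
are cheap. So at time $t$ we can name a member $(\tilde F_A)_{A\in\mathcal A_t}$
of it that is within $\gamma/4$ of $(F_A)_{A\in\mathcal A_t}$, using
\[
O\Bigl(\Bigl(1+\sum_{l\in S\cup S'}s_{w_l}|V_l^{w_l,t}|\Bigr)\log d\Bigr)
\]
bits. By \eqref{eq:base} and~\eqref{eq:geom}, the total cost is $O(N\log d)$.
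Summing over $t$, we have $\sum_A|A|\,|F_A-\tilde F_A|\le\gamma N/4$.

Each current $j$-cell is cut into pieces $A_1,\dots,A_m$, in that order. Put
$f=0$ on $A_1$, and $f=|A_k|\tilde F_{A_k}/|A_{k+1}|$ on $A_{k+1}$ for
$1\le k<m$. Then $|f|\le2$. Moreover $f$ is cheap, because no edge of $A_{k+1}$
is earlier than the last edge of~$A_k$. The function $g_j$ is constant on the
whole current cell, and the last pieces $A_m$ contain at most $2N/m$ edges in
all. Therefore
\[
\sum_eg_j(e)f(e)=\sum_{A\text{ not last}}|A|\,g_j(A)\tilde F_A
\ge\gamma N-\frac{\gamma N}4-\frac{2N}m\ge\frac{\gamma N}2\,,
\]
which is~\eqref{eq:corr}.
\end{proof}

We turn to the two tools. Polynomials of the form $(1-\sum_j\kappa_j)Q^2$ are
familiar from the moment problem and the study of $k$-wise independence; see
for example~\cite{BGP}. We need a weighted version, corrected so that it is
non-positive on the whole half-space $w\cdot y\ge B$.

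\begin{proof}[Proof of Lemma~\ref{lem:poly}.]
Let $\psi(S)=B-w(S)$ and $\mathcal D=\{S\subset J:\psi(S)>0\}$. For $j\in J$ and
$\tau>0$ let
\[
\mathcal U_{j,\tau}=\{S\in\mathcal D:j\notin S,\ w_j>(1+\tau)\psi(S)\}\,.
\]
If $S\in\mathcal U_{j,\tau}$ then $S\cup\{j\}\notin\mathcal D$. It follows that
every superset of $S$ in $\mathcal D$ also lies in $\mathcal U_{j,\tau}$. Note
that $\mathcal U_{j,\tau}$ is empty for $\tau\ge W$. Define
\[
Q(\kappa)=\sum_{S\in\mathcal D}\psi(S)\prod_{l\in S}\frac{q_l-\kappa_l}{1-q_l}\,,
\]
and let $Q_{j,\tau}$ be the same sum restricted to $\mathcal U_{j,\tau}$. Let
$\E_y$ denote expectation over $\kappa\in\{0,1\}^J$, with independent
coordinates of means~$y_j$. We take
\[
\Phi(y)=\E_y\Bigl[\Bigl(1-\sum_j\kappa_j\Bigr)Q(\kappa)^2
-\sum_j\kappa_j\int_0^WQ_{j,\tau}(\kappa)^2\,d\tau\Bigr].
\]
This is a multi-affine polynomial whose coefficients are bounded in terms of
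$r$, $W$ and~$\delta$. Each of its monomials is supported on the union of two
members of $\mathcal D$ and at most one further element. Such supports are
closed under taking subsets, so the same is true of the expansion about~$q$.
This gives the third assertion. If some $y_j=1$ then $\sum_j\kappa_j\ge1$ almost
surely, and so $\Phi(y)\le0$.

Now let $y\in[0,1)^J$. Every multi-affine polynomial $P$ satisfies Parseval's
identity $\E_yP^2=\sum_Sy^S(1-y)^S(\partial_SP(y))^2$. Put
\[
\pi(S)=y^S/(1-y)^S\qquad\text{and}\qquad
\hat Q(S)=(-1)^{|S|}(1-y)^S\,\partial_SQ(y)\,.
\]
Then $\hat Q$ vanishes outside $\mathcal D$, and $\hat Q=\psi$ on $\mathcal D$
when $y=q$. Write $S+j$ for $S\cup\{j\}$. Applying Parseval's identity to $Q$,
to $Q|_{\kappa_j=1}$ and to $Q_{j,\tau}$ gives
\begin{align*}
\E_yQ^2&=\sum_S\pi(S)\hat Q(S)^2,\\
\E_y\kappa_jQ^2&=y_j\sum_{S\not\ni j}\pi(S)\bigl(\hat Q(S)-\hat Q(S+j)\bigr)^2,\\
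\E_y\kappa_jQ_{j,\tau}^2&\ge y_j\sum_{S\in\mathcal U_{j,\tau}}\pi(S)\hat Q(S)^2.
\end{align*}
In the last line we used that $Q_{j,\tau}$ does not involve $\kappa_j$, and that
$\partial_SQ_{j,\tau}=\partial_SQ$ for $S\in\mathcal U_{j,\tau}$. Equality holds
there when $y=q$.

Let $\phi=\hat Q^2/\psi$ on $\mathcal D$, and $\phi=0$ elsewhere. We claim that,
for $S\in\mathcal D$ and $j\notin S$,
\[
\bigl(\hat Q(S)-\hat Q(S+j)\bigr)^2
+\max\Bigl\{\frac{w_j}{\psi(S)}-1,\,0\Bigr\}\hat Q(S)^2
\ge w_j\bigl(\phi(S)-\phi(S+j)\bigr),
\]
with equality when $y=q$. If $S+j\notin\mathcal D$ then $w_j\ge\psi(S)$, and
both sides equal $w_j\phi(S)$. If $S+j\in\mathcal D$ then the maximum is zero
and $w_j=\psi(S)-\psi(S+j)$. In this case the two sides differ by
\[
\psi(S)\,\psi(S+j)\Bigl(\frac{\hat Q(S)}{\psi(S)}
-\frac{\hat Q(S+j)}{\psi(S+j)}\Bigr)^2,
\]
and the claim follows. Since $y_j\pi(S)=(1-y_j)\pi(S+j)$, we obtain
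\begin{align*}
-\Phi(y)&\ge\sum_jw_jy_j\sum_{S\not\ni j}\pi(S)\bigl(\phi(S)-\phi(S+j)\bigr)
-\sum_S\pi(S)\psi(S)\phi(S)\\
&=\sum_S\pi(S)\phi(S)\Bigl(\sum_{j\notin S}w_jy_j-\sum_{j\in S}w_j(1-y_j)-\psi(S)\Bigr)\\
&=(w\cdot y-B)\sum_S\pi(S)\phi(S)\,,
\end{align*}
again with equality when $y=q$. Thus $\Phi(y)\le0$ if $w\cdot y\ge B$. Finally,
the term $S=\emptyset$ shows that
$c_\emptyset=\Phi(q)\ge(B-w\cdot q)B\ge\delta$.
\end{proof}

Lemma~\ref{lem:net} is a weighted, sparse form of a theorem of Bri\"et and
Gopi~\cite{BG}, which is based in turn on~\cite{KdW}. We follow their plan of
representing each $F_A$ by a matrix from which the dense rows and columns have
been removed; see also~\cite{AGKM}. We use two classical inequalities, in which
the $\zeta_A$ are independent standard normal variables and the implied
constants are absolute.
\begin{itemize}
\item (Tomczak-Jaegermann~\cite{TJ}; see~\cite[Theorem~2.1]{BG}.) For real
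$k\times k$ matrices $M_A$, the operator norm satisfies
$\E\|\sum_A\zeta_AM_A\|=O\bigl((\log(2k)\sum_A\|M_A\|^2)^{1/2}\bigr)$.
\item (Sudakov; see~\cite[Theorem~3.18]{LT}.) If a finite set
$Z\subset\mathbb R^{\mathcal A}$ has all its Euclidean distances at least
$\eta$, then
$\eta\sqrt{\log|Z|}=O\bigl(\E\max_{\xi\in Z}\sum_A\zeta_A\xi_A\bigr)$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:net}.]
Let $\pi$ be the law of a random subset of $\Omega$ that contains each $\omega$
independently with probability $p(\omega)$. Let $\mathcal X$ be the family of
subsets of size at most $8\Sigma+r$. Since $|\Omega|\le d\Sigma$,
\[
|\mathcal X|\le d^{8\Sigma+r}\sum_{X\subset\Omega}d^{-|X|}
\le d^{8\Sigma+r}e^{\Sigma}\,.
\]
For $g\in\{-1,1\}^\Omega$, the vector
$\xi_g=(\sqrt{\pi(X)}\,g^X)_{X\in\mathcal X}$ has norm at most one. We shall
find matrices $M_A$, not depending on $g$, such that
$F_A(g)=\xi_g^{\mathsf T}M_A\xi_g$ and $\|M_A\|\le9\cdot2^{r+1}$.

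Fix $A$. Put $\Gamma(X)=\sum_{k:S_k\subset X}1/p^{S_k}$, and define $\Gamma'(X)$
similarly using the sets~$S'_k$. Let $\pi_k$ be the law of the random subset
restricted to $\Omega\setminus(S_k\cup S'_k)$. Call a subset $Y$ of this set
\emph{good for $k$} if
\[
|Y|\le8\Sigma,\qquad\Gamma(Y\cup S_k)\le9m_A,\qquad\Gamma'(Y\cup S'_k)\le9m_A\,.
\]
The $k$th term of $\Gamma(Y\cup S_k)$ is at most $m_A$. By disjointness, each of
the other terms has mean one under $\pi_k$. The same holds for $\Gamma'$. So, by
Markov's inequality, the probability $P_k$ that $Y$ is good is at least $5/8$.
For $X,X'\in\mathcal X$ put
\[
M_A(X,X')=\frac1{m_A\sqrt{\pi(X)\pi(X')}}\sum\frac{c_k\,\pi_k(Y)}{P_k}\,,
\]
where the sum is over the pairs $(k,Y)$ such that $Y$ is good for $k$,
$X=Y\cup S_k$ and $X'=Y\cup S'_k$. For such a pair
$g^Xg^{X'}=g^{S_k}g^{S'_k}$, and hence $\xi_g^{\mathsf T}M_A\xi_g=F_A(g)$.

For such a pair we also have $\pi(X)\ge2^{-r}p^{S_k}\pi_k(Y)$. Row $X$ vanishes
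unless $\Gamma(X)\le9m_A$, in which case
\[
\sum_{X'}|M_A(X,X')|\sqrt{\pi(X')}
\le\frac{2^{r+1}\Gamma(X)}{m_A}\sqrt{\pi(X)}
\le9\cdot2^{r+1}\sqrt{\pi(X)}\,.
\]
The columns satisfy the same inequality, so Schur's test gives
$\|M_A\|\le9\cdot2^{r+1}$.

The functions $F_A$ are multi-affine, so any linear combination of them attains
its maximum over $[-1,1]^\Omega$ at a point of $\{-1,1\}^\Omega$. Therefore
\[
\E\max_g\sum_A\zeta_A\sqrt{\nu(A)}\,F_A(g)
\le\E\Bigl\|\sum_A\zeta_A\sqrt{\nu(A)}\,M_A\Bigr\|
=O\bigl(2^r\sqrt{\log(2|\mathcal X|)}\bigr).
\]
Take a maximal family of vectors $(F_A(g))_A$ whose distances in $L^2(\nu)$ are
at least~$\eta$. Every such vector is within $\eta$ of a member of the family,
and Sudakov's inequality bounds the size of the family as required.
\end{proof}

This completes the proof of Theorem~\ref{thm:cont}. The repeated subdivisions
make the required value of $d$ very large, and we have not tried to control it.

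\section{List colouring}\label{sec:list}

Write $\varphi(u)$ for the function minimized in Theorem~\ref{thm:list}. Then
$\varphi(0+)=(r-1)\log r$ and
\[
\varphi'(u)=1-(r-1)\Bigl(\frac1u-\frac1{e^u-1}\Bigr).
\]
So $\varphi$ is increasing for $u\ge r-1$. If $r\ge4$ then $\varphi'(0+)<0$, and
the infimum is attained at a zero of~$\varphi'$.

For the lower bound we use random lists, as in~\cite{A,ST1,ST2}. The collection
$\mathcal C_x$ is so small that, with lists of size $(\log d)/\lambda$, a
typical vertex can be excluded from the containers of only a proportion
$e^{-\lambda x}$ of the colours. Theorem~\ref{thm:cont} requires this proportion
to be at least $1/r$ on average.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:list}.]
Fix $\lambda>\lambda_r$, and choose $u\in(0,r-1]$ with $\varphi(u)<\lambda$. Put
\[
\beta=\frac{\lambda-u}{(r-1)\lambda}\qquad\text{and}\qquad
\alpha=\beta+\frac u\lambda\,,
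\]
so that $\alpha+(r-2)\beta=1$. The inequality $\varphi(u)<\lambda$ says that
$e^{-\lambda\beta}<u/(r(1-e^{-u}))$. The right-hand side is at most
$(1+u)/r\le1$, so $\beta>0$. Furthermore, for some $\epsilon>0$,
\begin{equation}\label{eq:gap}
\frac1{\alpha-\beta}\int_\beta^\alpha e^{-\lambda x}\,dx
=e^{-\lambda\beta}\,\frac{1-e^{-u}}u<\frac1r-7\epsilon\,.
\end{equation}
Take the collections $\mathcal C_x$ given by Theorem~\ref{thm:cont}. Let
$\ell=\lfloor(\log d)/\lambda\rfloor$ and $k=\ell^2$. Give the vertices
independent, uniformly random lists $L(v)\subset[k]$ of size~$\ell$.

Given $x$ and sets $C^1,\dots,C^k\in\mathcal C_x$, let
$Y(v)=\{j\in[k]:v\notin C^j\}$. Call $v$ \emph{poor} if
$|Y(v)|\ge(e^{-\lambda x}+\epsilon)k$. If $v$ is poor then
\[
\Pr\bigl(L(v)\subset Y(v)\bigr)\ge\Bigl(\frac{|Y(v)|-\ell}k\Bigr)^\ell
\ge(e^{-\lambda x}+\epsilon/2)^\ell\ge d^{-x}(1+\epsilon/2)^\ell.
\]
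Call a layer $U$ \emph{bad at $x$} if, for some choice of
$C^1,\dots,C^k\in\mathcal C_x$, it has at least $\epsilon|U|$ poor vertices and
none of them has $L(v)\subset Y(v)$.

If $d^{-x}|U|<1$ then all members of $\mathcal C_x$ have the same intersection
with~$U$. This intersection is $U$ itself, since single vertices are
independent, and so $U$ is not bad. Otherwise $U$ is bad at $x$ with probability
at most
\[
2^{kd^{-x}|U|}\exp\bigl\{-\epsilon(1+\epsilon/2)^\ell d^{-x}|U|\bigr\}
\le\epsilon\,.
\]
We may therefore fix the lists so that the union $Z_x$ of the layers that are
bad at $x$ has measure at most $\epsilon$, on average over $x\in[\beta,\alpha]$.

Suppose that $G$ can be coloured from these lists, and let
$C^j_x\in\mathcal C_x$ be the containers for the $j$th colour class. For these
sets, no vertex has $L(v)\subset Y(v)$. So fewer than $\epsilon|U|$ vertices are
poor in any layer $U$ that is not bad at~$x$. Since $\sum_v\dd(v)\le4nd$, the
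poor vertices have measure at most $4\epsilon+\mu(Z_x)$. Hence
\[
\frac1k\sum_{j=1}^k\bigl(1-\mu(C^j_x)\bigr)
\le e^{-\lambda x}+5\epsilon+\mu(Z_x)\,.
\]
Now average over~$x$. The left-hand side becomes at least $1/r-\epsilon$, by
Theorem~\ref{thm:cont}. The right-hand side becomes less than $1/r-\epsilon$,
by~\eqref{eq:gap}. This contradiction shows that $\chi_l(G)>(\log d)/\lambda$.
\end{proof}

We remark that simplicity can be relaxed. If every pair of vertices lies in at
most $\Delta$ edges, then a maximal simple subgraph contains a proportion at
least $1/(\binom r2\Delta)$ of the edges. So the same bound holds whenever
$\Delta=d^{o(1)}$.

For the upper bound we use the examples of~\cite{MT}. Given $r$ linear orders on
$[m]$, assign to each element of $[m]$ the vector in $(0,1]^r$ of its $r$ ranks,
divided by~$m$. Let $\Pi(x)$ be the product of the $r-1$ smallest coordinates of
a vector~$x$. Let $f(r)$ be the infimum, over all $m$ and all choices of orders,
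of the largest value of $\Pi$ on these $m$ vectors. In the notation
of~\cite{MT}, $f(r)=f(r,0)$ and $g(r,0)=-1/\log_rf(r)$.

\begin{prop}[{M\'eroueh and Thomason~\cite[\S\S1--2]{MT}}]\label{prop:MT}
For every large integer $d$ there is a simple $d$-regular $r$-partite $r$-graph
$G$ with $\chi_l(G)=(1+o(1))\log d/\log(1/f(r))$. Moreover $f(2)=1/2$ and
$f(3)=1/9$.
\end{prop}

It remains to evaluate $f(r)$. The shape of the optimal orders was anticipated
in~\cite[\S7]{MT}. What was missing was a way to make the products equal on the
middle part of the range, and this is supplied by a theorem from probability.

\begin{prop}[Wang and Wang~\cite{WW}]\label{prop:WW}
Let $P$ be a distribution on $[0,u]$ that has a decreasing density and mean at
least $u/k$. Then there are $k$ random variables, each with distribution $P$,
whose sum is almost surely constant.
\end{prop}

\begin{proof}[Proof of the remainder of Theorem~\ref{thm:list}.]
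By Proposition~\ref{prop:MT} and the lower bound, $f(r)\ge e^{-\lambda_r}$. So
it is enough to show that $f(r)\le e^{-\lambda_r}$. For $r\le3$ this holds
because $\lambda_r\le(r-1)\log r$.

Let $r\ge4$, put $k=r-1$, and let $u$ minimize $\varphi$. Then
$1/u-1/(e^u-1)=1/k$. Put $a=u/(r(e^u-1))$ and $b=ae^u$. We have
\[
ab^{k-1}=e^{-\lambda_r},\qquad b-a=\frac ur,\qquad ra=1-\frac uk,\qquad
b=\frac kr-(k-1)a\,.
\]
We also have $a\le1/(r(k-1))$. Indeed, on substituting for $k$, this inequality
becomes $u^2e^u\le(e^u-1)^2$, that is, $u\le2\sinh(u/2)$.

We construct a random vector in $[0,k/r]^k$ whose coordinates have product at
most $e^{-\lambda_r}$. With probability $ra$, choose $x$ uniformly in $[0,a]$,
and let one coordinate be $x$ and all the others be $k/r-(k-1)x$. The product
$x(k/r-(k-1)x)^{k-1}$ is increasing for $x\le1/(r(k-1))$, so it is at most
$ab^{k-1}$.

With the remaining probability $u/k$, let every coordinate be uniform on
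$[a,b]$, coupled as follows. If $X$ is uniform on $[a,b]$ then $\log(b/X)$ has a
decreasing density on $[0,u]$, and its mean is $1-u/(e^u-1)=u/k$. By
Proposition~\ref{prop:WW}, $k$ copies of $X$ can be coupled so that their
product is always $b^ke^{-u}=ab^{k-1}$.

Append a coordinate that is uniform on $[k/r,1]$, and permute the $r$
coordinates at random. Each coordinate is now uniform on each of the intervals
$[0,a]$, $[a,b]$, $[b,k/r]$ and $[k/r,1]$. It lies in them with probabilities
$a$, $u/r$, $(k-1)a$ and $1/r$, which are their lengths. So we have a random
vector with uniform marginals on $[0,1]$, for which $\Pi\le e^{-\lambda_r}$
almost surely.

Take $m$ independent copies of this vector, and order them by each coordinate in
turn. By the Glivenko--Cantelli theorem, the ranks divided by $m$ approximate
the coordinates uniformly as $m\to\infty$. Since $\Pi$ is continuous,
$f(r)\le e^{-\lambda_r}$.
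\end{proof}

\end{document}
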